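\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbV}{{\mathbb V}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calY}{{\mathcal Y}}
\newcommand{\frakA}{{\mathfrak A}}
\newcommand{\Aut}{{\mathit{Aut}}}

\begin{document}

\title[Vanishing cycles on intersections of theta divisors]{Vanishing cycles on
intersections of theta divisors and the Weyl group~$W(E_6)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The intersections of two translates of the theta divisor on a general principally
polarized abelian fourfold carry a variation of Hodge structures of rank six.
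Kr\"amer has shown that its monodromy group has index at most two in the Weyl
group $W(E_6)$. We give a short proof by Picard-Lefschetz theory, which shows at
the same time that the index is one.
\end{abstract}

\maketitle

\thispagestyle{empty}

\section{Introduction}

Consider a complex principally polarized abelian variety (ppav) $X$ of dimension
four with a smooth symmetric theta divisor $\Theta$. For $x$ in a Zariski-open
dense subset $U\subset X$, the intersection
\[
 Y_x \;=\; \Theta\cap(\Theta+x)
\]
is a smooth surface on which the involution $\sigma: y\mapsto x-y$ acts freely.
The $\sigma$-invariant classes in $H^2(Y_x,\bbQ)$ that are orthogonal to
$H^2(X,\bbQ)$ form a variation of Hodge structures $\bbV_+$ on $U$. Its monodromy
group $G$ is the image of $\pi_1(U,x)$ in the automorphism group of a stalk, and
it does not change if $U$ is made smaller. In answer to a conjecture of Weissauer,
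Kr\"amer~\cite[th.~1.3]{Kr} has proved that for general~$X$ the group $G$ is
either $W(E_6)$ or the kernel of the sign character of $W(E_6)$. He leaves open
which of the two occurs. We prove his theorem in the following sharper form, where
{\em general} refers to a Zariski-open dense subset of the moduli space.

\begin{thm} \label{thm:main}
If $X$ is a general complex ppav of dimension four, then $\bbV_+$ has the
monodromy group $G=W(E_6)$, acting by its reflection representation.
\end{thm}

The main work in~\cite{Kr} is the lower bound for $G$. There the irreducibility
of~$\bbV_+$ is obtained from the convolution of perverse sheaves and the Tannaka
group of the theta divisor~\cite{KWTannaka}. A subgroup $\frakA_6\subset G$ is
found by degenerating to Jacobians and then to hyperelliptic Jacobians, with the
help of Brill-Noether sheaves and the classification of doubly transitive groups.
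The list of maximal subgroups of $W(E_6)$ finishes the argument. An earlier
outline in~\cite[sect.~1.3]{KWSquare} relies on the $27$ Prym-embedded curves in
$Y_x$, which belong to the theory of Donagi~\cite{Do} and Izadi~\cite{Iz} relating
abelian fourfolds to cubic threefolds. We need none of these results.

\medskip

Instead we follow the classical method of Lefschetz. As $x$ approaches the origin,
the surfaces $Y_x$ tend to canonical divisors of $\Theta$, a limit which is
familiar from the Schottky problem~\cite{BD}. So over a suitable small disc near
the origin, our family is a perturbation of a linear pencil on $\Theta$. It
follows that its vanishing cycles generate the varying cohomology {\em over the
integers}, see section~\ref{sec:pencil}. The lattice underlying~$\bbV_+$ is then
generated by roots whose reflections lie in $G$. As it has rank six and
discriminant three, this identifies the lattice and the group in one step, see
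section~\ref{sec:monodromy}. The rank, the discriminant and the action on the
discriminant group are found in section~\ref{sec:lattice}. These computations are
due to Kr\"amer~\cite[sect.~2--5 and~7]{Kr}, and we include proofs of what we use.

\medskip

To get reflections we have to know that the singular members of our family are
nodal, with at most one pair of nodes interchanged by $\sigma$. This is the only
place where~$X$ must be general. We deduce it in section~\ref{sec:gauss} from the
heat equation and the classical fact that there is a theta divisor whose only
singularity is a node.

\medskip

Homology and cohomology have integral coefficients from now on, and a node is an
ordinary double point. By the Lefschetz theorem we mean that for a smooth ample
divisor $Z$ in a smooth projective variety $A$, the map $H_k(Z)\to H_k(A)$ is
bijective for $k<\dim Z$ and surjective for $k=\dim Z$.

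\medskip

\section{The invariant lattice} \label{sec:lattice}

In this section $\Theta\subset X$ is any smooth symmetric theta divisor on a ppav
of dimension four. Let $P\cong\bbP^3$ be the space of hyperplanes in
$T_0X=\bbC^4$. The Gauss map
\[
 \gamma:\quad \Theta\;\longrightarrow\; P,\quad y\;\mapsto\; T_y\Theta
\]
satisfies $\gamma(-y)=\gamma(y)$, and it is finite because
$\gamma^*\mathcal{O}(1)=\mathcal{O}_\Theta(\Theta)$ is ample. The $Y_x$ are the
fibres of the addition map $a:\Theta\times\Theta\to X$, and $\sigma$ is induced by
the exchange of the two factors. The differential of $a$ at $(y,z)$ has the image
$\gamma(y)+\gamma(z)$. Thus the critical points and the critical values of $a$
form the closed subsets
\[
 \Sigma\;=\;\{(y,z)\mid\gamma(y)=\gamma(z)\}
 \quad\textnormal{and}\quad
 \Delta\;=\;a(\Sigma)
\]
of dimension at most three. We take $U=X\setminus\Delta$. Over $U$ the map $a$ is
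smooth, and $\sigma$ acts freely there since $\Sigma$ contains the diagonal.

\medskip

Fix $x\in U$, and write $Y=Y_x$ and $Y^+=Y/\sigma$. By the Lefschetz theorem
$H_1(Y)=H_1(X)$ is torsion-free, so $H=H^2(Y)$ is a unimodular lattice for the
intersection product. We identify it with $H_2(Y)$ by Poincar\'e duality. The same
theorem shows that $H_2(Y)$ surjects onto $H_2(\Theta)=H_2(X)$. Hence $K=H^2(X)$
is a primitive subgroup of $H$, with orthocomplement
\[
 V\;=\;K^\perp\;=\;\ker\bigl(H_2(Y)\to H_2(\Theta)\bigr).
\]
Since $\sigma$ acts on $H^i(X)$ by $(-1)^i$, the group $M\subset H$ of
$\sigma$-invariants contains $K$. We equip $M$ and its subgroups with the form
$\langle m,m'\rangle=\tfrac12\, m\cdot m'$, and we put
\[
 \Lambda\;=\;M\cap V.
\]
The stalk of $\bbV_+$ at $x$ is $\Lambda\otimes\bbQ$, and $G$ is a group of
isometries of $\Lambda$.

\begin{lem} \label{lem:trace}
The form $\langle\;,\;\rangle$ is integral and unimodular on $M$, and
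\[ \Lambda\;=\;(1+\sigma)V. \]
\end{lem}

{\em Proof.} Consider the spectral sequence
$E_2^{pq}=H^p(\bbZ/2,H^q(Y))\Rightarrow H^{p+q}(Y^+)$ of the double cover. We
have $E_2^{3,0}=0$, and $E_2^{2,1}=0$ because $\sigma=-1$ on $H^1(Y)=\bbZ^8$. So
all differentials starting from $E_2^{0,2}=M$ vanish, and the pull-back
$H^2(Y^+)\to M$ is onto. It doubles intersection numbers, hence it identifies the
unimodular lattice $H^2(Y^+)/\mathit{Torsion}$ with $(M,\langle\;,\;\rangle)$.

\medskip

Clearly $(1+\sigma)V\subseteq\Lambda$. Conversely, let $m\in\Lambda$. As $M$ is
primitive in the unimodular lattice $H$, there is a class $c\in H$ with
$c\cdot m'=\langle m,m'\rangle$ for all $m'\in M$. Taking $m'\in K$ we see that
$c\in V$. Moreover $\langle c+\sigma c,m'\rangle=c\cdot m'=\langle m,m'\rangle$
for all $m'\in M$, so $m=c+\sigma c$. \qed

\begin{lem} \label{lem:numerics}
The lattice $\Lambda$ is negative definite of rank six. Its discriminant group
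$\Lambda^*/\Lambda$ has order three, and $G$ acts trivially on this group.
\end{lem}

{\em Proof.} The total Chern class of $Y$ is $(1+h)^{-2}$, where $h=[\Theta]|_Y$
has $h^2=4!$. Thus $c_1^2(Y)=96$ and $c_2(Y)=72$. On $Y^+$ these numbers are
halved, and Noether's formula gives $\chi(\mathcal{O}_{Y^+})=(48+36)/12=7$. Since
$b_1(Y^+)=0$, we obtain
\[
 b_2(Y^+)\;=\;34\;=\;b_2(X)+6
 \quad\textnormal{and}\quad
 h^{2,0}(Y^+)\;=\;6\;=\;h^{2,0}(X).
\]
So $\Lambda$ has rank six and Hodge type $(1,1)$. Being orthogonal to $h$, it is
negative definite by the Hodge index theorem.

\medskip

Choose a basis $\xi_1,\eta_1,\dots,\xi_4,\eta_4$ of $H^1(X)$ with
$[\Theta]=\sum_i\omega_i$ for $\omega_i=\xi_i\eta_i$. Then
\[
 \langle\alpha,\beta\rangle
 \;=\;\frac12\int_X\alpha\beta\,[\Theta]^2
 \;=\;\sum_{i<j}\int_X\alpha\beta\,\omega_i\omega_j
 \quad\textnormal{for}\quad\alpha,\beta\in K.
\]
Hence $K$ is the orthogonal sum of the twelve hyperbolic planes with bases
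$(\xi_i\xi_j,\eta_i\eta_j)$ and $(\xi_i\eta_j,\xi_j\eta_i)$ for $i<j$, and of the
span of the $\omega_i$. The Gram matrix of the latter has zeroes on the diagonal
and ones elsewhere, so its determinant is $-3$. Thus $K^*/K$ has order three. As
$K$ is primitive in the unimodular lattice $M$ and has the orthocomplement
$\Lambda$, the orthogonal projections induce isomorphisms
\[
 K^*/K\;\cong\;M/(K\oplus\Lambda)\;\cong\;\Lambda^*/\Lambda.
\]
They commute with the monodromy, which is trivial on $K$. \qed

\medskip

\section{Fibres of the Gauss map} \label{sec:gauss}

We next describe the singularities of $Y_x$ for a general point $x\in\Delta$. Two
classical facts on ppav's of dimension four will be used. The general one has a
smooth theta divisor~\cite{AM}, and {\em there is one whose theta divisor has
exactly one singular point, this point being a node}. In fact a general ppav with
a vanishing theta constant has this property, see~\cite{Be}, \cite{De}
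and~\cite[sect.~3]{GSM}.

\begin{prop} \label{prop:gauss}
For general $X$ there is a Zariski-open dense subset $P'\subset P$ such that the
following holds for all $T\in P'$ and $y\in\gamma^{-1}(T)$.
\smallskip
\begin{enumerate}
\item[\em (a)] If $z\in\gamma^{-1}(T)$ and $z\neq -y$, then $y$ is a node of
$Y_{y+z}$.
\smallskip
\item[\em (b)] If $z_1,z_2,z_3\in\gamma^{-1}(T)\setminus\{\pm y\}$, then
$y\neq z_1+z_2+z_3$.
\end{enumerate}
\end{prop}

Part {\em (b)} could also be read off from the monodromy group of the Gauss map,
which is determined in~\cite[th.~9]{KrGauss} on the basis of~\cite{De}. We prove
both parts directly by moving $y$ into the node of a singular theta divisor.

\medskip

{\em Proof.} Translating $\Theta$ by a point of order two changes nothing. So we
may work with the divisors $\Theta_\tau\subset\bbC^4/(\bbZ^4+\tau\bbZ^4)$ of the
Riemann theta function $\theta(z,\tau)$, for $\tau$ in the Siegel space $\calH$.
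We write $d\theta_y$ and $Q_y$ for the differential and the Hessian of $\theta$ in
the first variable, taken at a local lift of a point $y$ to $\bbC^4$.

\medskip

In {\em (a)} we have $d\theta_y=\lambda\, d\theta_z$ for some $\lambda\neq0$. Near
$y$ the surface $Y_{y+z}$ is cut out of the smooth hypersurface $\theta(y+u)=0$ by
the function $\theta(y+u)+\lambda\,\theta(z-u)$, whose differential vanishes at
$u=0$. Therefore $y$ is a node if and only if
\begin{equation} \label{eq:node}
 (Q_y+\lambda\, Q_z)|_T\quad\textnormal{is non-degenerate.}
\end{equation}

{\em The universal Gauss fibre.} Put $S=\calH\times P$, and let $F\to S$ be the
proper map whose fibre over $s=(\tau,T)$ consists of the points $y\in\Theta_\tau$
with $d\theta_y|_T=0$. In terms of a basis $\partial_1,\partial_2,\partial_3$ of
$T$, this fibre has the equations
\begin{equation} \label{eq:fibre}
 \theta\;=\;\partial_1\theta\;=\;\partial_2\theta\;=\;\partial_3\theta\;=\;0.
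\end{equation}
A solution $y$ is simple if and only if $d\theta_y\neq0$ and $Q_y|_T$ is
non-degenerate, that is, if and only if $y$ is a smooth point of $\Theta_\tau$
where the Gauss map is unramified. The set $S^\circ\subset S$ over which all
solutions are simple is the complement of a proper analytic subset, and over it we
get a finite covering $F^\circ\to S^\circ$. This covering is connected, because
for a fixed $\tau$ it restricts to a Zariski-open subset of the irreducible
variety~$\Theta_\tau$. The involution $y\mapsto-y$ acts freely on $F^\circ$, since
the even map $\gamma$ ramifies at every fixed point.

\medskip

It suffices to show that {\em (a)} and {\em (b)} hold over some non-empty open
subset of~$S^\circ$. Indeed, over a fine moduli space of ppav's with level
structure the pairs $(X,T)$ form an irreducible variety, on which our conditions
define a constructible subset. If this subset has an interior point in the
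analytic topology, then it contains a Zariski-open dense subset.

\medskip

For $z=y$ we have $\lambda=1$, so~\eqref{eq:node} holds on all of $F^\circ$. The
remaining tuples $(y,z)$ and $(y,z_1,z_2,z_3)$, with $z\neq\pm y$ and
$z_i\neq\pm y$, form two finite coverings of~$S^\circ$. On these, {\em (a)} and
{\em (b)} fail along closed analytic subsets. So we only have to exclude that one
of the two conditions fails on a whole connected component $C$. Note that such a
component surjects onto $F^\circ$ via $y$, as $F^\circ$ is connected.

\medskip

{\em Passing to a nodal theta divisor.} Choose $\tau_0$ such that the only
singularity of~$\Theta_{\tau_0}$ is a node $e$. Then $e=-e$. Let $T_0$ be a
regular value of the Gauss map on $\Theta_{\tau_0}\setminus\{e\}$ such that
$Q_e|_{T_0}$ is non-degenerate, and put $s_0=(\tau_0,T_0)$. Over $s_0$ all
solutions of~\eqref{eq:fibre} other than $e$ are simple. The solution $e$ has
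multiplicity two: the last three equations define a smooth curve through $e$, its
tangent line is the orthocomplement of $T_0$ for $Q_e$, and $Q_e$ does not vanish
on this line. Hence over a small ball $B\subset S$ around $s_0$, the space $F$ is
the disjoint union of finitely many holomorphic sections and of one further piece
$F_e$. The fibre of $F_e$ over a point $s$ of the connected set
$B^\circ=B\cap S^\circ$ is a single pair of opposite points, and these tend to $e$
for $s\to s_0$.

\medskip

Now pick a tuple in $C$ with $y\in F_e$. Its other entries differ from $\pm y$, so
they lie on holomorphic sections $z(s)$, respectively $z_i(s)$, defined on all of
$B$. By lifting paths from $B^\circ$ to $C$, we find for every $s\in B^\circ$ a
point $y_s\in F_e$ over $s$ which violates the condition in question together with
$z(s)$, respectively with the $z_i(s)$.

\medskip

In case {\em (a)}, let $s\to s_0$. Then $d\theta_{y_s}\to0$, whereas
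$d\theta_{z(s)}$ has a non-zero limit. Thus $\lambda\to0$, and the form
in~\eqref{eq:node} tends to the non-degenerate form $Q_e|_{T_0}$. This is a
contradiction.

\medskip

In case {\em (b)}, the sum $y(s)=z_1(s)+z_2(s)+z_3(s)$ is holomorphic on $B$ and
equals $y_s$ on $B^\circ$. By continuity $y(s_0)=e$ and $\theta(y(s),\tau)=0$ on
$B$. We differentiate this identity at $s_0$ with respect to $\tau_{jk}$. Since
$d\theta_e=0$, we get $(\partial\theta/\partial\tau_{jk})(e,\tau_0)=0$ for all
$j,k$. By the heat equation these derivatives are non-zero multiples of the
entries of $Q_e$. So $Q_e=0$, which is again a contradiction. \qed

\begin{cor} \label{cor:nodes}
For general $X$ there is a Zariski-closed subset $\Delta'\subset\Delta$ of
dimension at most two such that for $x\in\Delta\setminus\Delta'$ all singular
points of $Y_x$ are nodes. Furthermore, either $\sigma$ fixes each of them, or
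there are exactly two and $\sigma$ interchanges them.
\end{cor}

{\em Proof.} Give $\Sigma$ and $\Delta$ their reduced structures. We let $\Delta'$
consist of the singular points and the $2$-torsion points of $\Delta$, together
with the closure of the image of all points of $\Sigma$ which lie over
$P\setminus P'$, are singular, or at which $a|_\Sigma$ has rank at most two. Then
$\dim\Delta'\leq2$, by the finiteness of $\gamma$ and by generic smoothness.

\medskip

Let $x\in\Delta\setminus\Delta'$, let $y$ be a singular point of $Y_x$, and put
$z=\sigma(y)=x-y$. The differential of $a|_\Sigma$ at $(y,z)$ has a
three-dimensional image, which lies both in $\gamma(y)$ and in $T=T_x\Delta$. So
$\gamma(y)=T$. Hence all singular points of $Y_x$ lie in the same fibre
$\gamma^{-1}(T)$, with $T\in P'$. They are nodes by
proposition~\ref{prop:gauss}{\em (a)}.

\medskip

Suppose that $z\neq y$ and that there is a third singular point $y'$, and put
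$z'=x-y'$. Then $y=y'+z'+(-z)$, where $-z\neq\pm y$ and $y',z'\neq y$. By
proposition~\ref{prop:gauss}{\em (b)} one of the points $y',z'$ is $-y$. By
symmetry the other one is $-z$. This gives $x=y'+z'=-x$, which we have excluded.
\qed

\medskip

\section{A pencil near the origin} \label{sec:pencil}

From now on let $X$ be general. For a closed disc $D\subset\bbC$ centred at $0$
and a holomorphic map $\varphi:\bbC\to X$, we consider the family
\[
 \calY\;=\;\{(y,t)\in\Theta\times D\mid y\in Y_{\varphi(t)}\}
 \;\longrightarrow\;D.
\]

\begin{prop} \label{prop:disc}
One can choose $D$ and $\varphi$ with the following properties.
\smallskip
\begin{enumerate}
\item[\em (a)] We have $\varphi(0)\in U$, $\varphi(\partial D)\subset U$ and
$\varphi(D)\cap\Delta'=\varnothing$.
\smallskip
\item[\em (b)] The total space $\calY$ is smooth, and $H_2(\calY)\to H_2(\Theta)$
is bijective.
\end{enumerate}
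\end{prop}

{\em Proof.} Let $\theta$ be a theta function with divisor $\Theta$. The
derivatives $\partial_v\theta$ for $v\in\bbC^4$ restrict to sections of
$\mathcal{O}_\Theta(\Theta)$ without a common zero. By Bertini's theorem we can
choose $v_0,w\in\bbC^4$ such that $\partial_{v_0}\theta$ and $\partial_w\theta$
cut out two smooth transverse surfaces on $\Theta$. Then
\[
 \tilde\Theta\;=\;\{(y,t)\in\Theta\times\bbP^1\mid
 \partial_{v_0}\theta(y)+t\,\partial_w\theta(y)=0\}
\]
is a smooth ample divisor in $\Theta\times\bbP^1$, with smooth fibres over $0$ and
$\infty$. Take $D$ so large that its interior contains all critical values of
$\tilde\Theta\to\bbP^1$, and let $\calY_0\subset\tilde\Theta$ be the preimage of
$D$. We map the exact sequence
\[
 H_3(\tilde\Theta)\longrightarrow H_3(\tilde\Theta,\calY_0)\longrightarrow
 H_2(\calY_0)\longrightarrow H_2(\tilde\Theta)\longrightarrow
 H_2(\tilde\Theta,\calY_0)
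\]
to the one for the pair $(\Theta\times\bbP^1,\Theta\times D)$. By the Lefschetz
theorem the first of the five maps is surjective and the fourth is bijective. Over
the disc complementary to $D$, the family $\tilde\Theta$ is topologically trivial
with fibre a smooth ample divisor $Z\subset\Theta$. So by excision the second and
the fifth map are $H_k(Z)\to H_k(\Theta)$ for $k=1$ and $k=0$, and these are
bijective as well. The five lemma now shows that $H_2(\calY_0)\to H_2(\Theta)$ is
bijective.

\medskip

Next we replace the derivative by a difference quotient. The function
\[
 \frac{\theta(y)-\theta(y-\epsilon(v+tw))}{\epsilon}
\]
extends holomorphically to $\epsilon=0$, where it equals
$\partial_v\theta(y)+t\,\partial_w\theta(y)$. On the locus $\theta(y)=0$, a
translation of $y$ by a period multiplies it by a nowhere vanishing holomorphic
factor. So it defines a holomorphic family of hypersurfaces
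$\calY_{\epsilon,v}\subset\Theta\times D$ with $\calY_{0,v_0}=\calY_0$. The
compact manifold with boundary $\calY_0$ is cut out transversally, and so are its
fibres over $\{0\}\cup\partial D$. For $(\epsilon,v)$ close to $(0,v_0)$ the same
therefore holds for $\calY_{\epsilon,v}$, and by Ehresmann's theorem
$\calY_{\epsilon,v}$ is isotopic to $\calY_0$ in $\Theta\times D$.

\medskip

Fix a small $\epsilon\neq0$. Then $\calY_{\epsilon,v}$ is the family $\calY$ for
$\varphi(t)=\epsilon(v+tw)$, and it only remains to avoid $\Delta'$. Since
$\dim\Delta'\leq2$, the vectors $v\in\bbC^4$ for which $\varphi(\bbC)$
meets~$\Delta'$ form a set of measure zero. Any $v$ near $v_0$ outside this set
will do. \qed

\medskip

\section{The monodromy group} \label{sec:monodromy}

Let $\calY\to D$ be as in proposition~\ref{prop:disc}, and take $x=\varphi(0)$ as
the base point in section~\ref{sec:lattice}. By corollary~\ref{cor:nodes} all
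critical points of $\calY\to D$ are non-degenerate. Join $0$ to the finitely many
critical values by simple paths which meet only in $0$. Picard-Lefschetz theory,
see~\cite[\S\S 5--6]{La} or~\cite[ch.~2--3]{Vo}, then attaches to each node a
vanishing sphere in $Y$ with the following properties.
\smallskip
\begin{itemize}
\item Up to homotopy, $\calY$ is obtained from $Y$ by attaching a $3$-cell along
each vanishing sphere.
\smallskip
\item The class $\delta\in H$ of such a sphere has $\delta\cdot\delta=-2$, and the
spheres for different nodes of the same fibre are disjoint.
\smallskip
\item The monodromy around a critical value is
$c\mapsto c+\sum_\delta(c\cdot\delta)\,\delta$, with one summand for each node of
the fibre.
\end{itemize}
\smallskip
For $r\in\Lambda$ with $\langle r,r\rangle=-2$, we denote by
$s_r(m)=m+\langle m,r\rangle\, r$ the reflection of~$\Lambda$ in $r$.

\begin{prop} \label{prop:roots}
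The lattice $\Lambda$ is generated by
\[ R\;=\;\{r\in\Lambda\mid\langle r,r\rangle=-2\;\textnormal{ and }\;s_r\in G\}. \]
\end{prop}

{\em Proof.} The vanishing classes $\delta$ generate the kernel of
$H_2(Y)\to H_2(\calY)$, which is~$V$ by proposition~\ref{prop:disc}{\em (b)}. So
by lemma~\ref{lem:trace} the vectors $r=\delta+\sigma\delta$ generate $\Lambda$.
We check that each of them is zero or lies in $R$, using that $\sigma$ acts on the
whole family $\calY\to D$.

\medskip

Suppose that the node belonging to $\delta$ is fixed by $\sigma$. Its Milnor fibre
in a small $\sigma$-stable closed ball has the homotopy type of the vanishing
sphere, and $\sigma$ acts freely on it. By the Lefschetz fixed point theorem
$\sigma\delta=-\delta$, so $r=0$.

\medskip

Otherwise, by corollary~\ref{cor:nodes} the singular fibre has exactly two nodes,
with vanishing classes $\delta$ and $\sigma\delta$. These are orthogonal, so
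$\langle r,r\rangle=-2$. For $m\in\Lambda$ we have
$m\cdot\delta=m\cdot\sigma\delta=\langle m,r\rangle$. Hence the monodromy around
this fibre acts on $\Lambda$ by
\[
 m\;\mapsto\;m+(m\cdot\delta)\,\delta+(m\cdot\sigma\delta)\,\sigma\delta
 \;=\;s_r(m),
\]
and $r\in R$. \qed

\medskip

{\em Proof of theorem~\ref{thm:main}.} The set $R$ is stable under $G$, hence
under its own reflections. By lemma~\ref{lem:numerics} and
proposition~\ref{prop:roots} it is therefore, after a change of sign of the form,
a simply laced root system of rank six whose root lattice $\Lambda$ has
discriminant three. The discriminant is multiplicative in orthogonal sums, and the
possible irreducible components $A_n$, $D_n$, $E_6$ have the discriminants $n+1$,
$4$, $3$. So $R$ is irreducible of type $E_6$, and we obtain
\[
 W(E_6)\;\subseteq\;G\;\subseteq\;\Aut(E_6)\;=\;W(E_6)\times\{\pm1\};
\]
see~\cite[ch.~4]{CS} for these facts on root lattices. Finally $-1\notin G$,
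because $G$ acts trivially on $\Lambda^*/\Lambda\cong\bbZ/3$. Thus $G=W(E_6)$.
\qed

\medskip

\end{document}
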